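\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cM{\mathcal{M}}
\newcommand\cH{\mathcal{H}}

\begin{document}
\baselineskip=15pt

\title[Real bundles over a real surface]{Components of the moduli spaces of real bundles over a real surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a real curve of genus at least two, the semistable real bundles of a given topological type form a connected moduli space. We show that this fails over real surfaces, in every rank, even when $c_2$ is so large that the complex moduli space is irreducible. Within one family of polarized surfaces, we construct compact components made up of stable real bundles of a single topological type, whose number grows like an arbitrarily high power of $c_2$. In rank two, the moduli space of stable real bundles of a suitable type is disconnected on a fixed surface for all large $c_2$. For fine moduli spaces on surfaces with negative or trivial canonical bundle, on the other hand, the real components are classified by $KR$-theory.
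\end{abstract}

\maketitle

\section{Introduction}

Since the work of Atiyah and Bott \cite{AB} and of Atiyah and Jones \cite{AJ}, a guiding principle has been that a moduli space of stable bundles resembles, in low degrees, the space of all connections modulo gauge. The first prediction of this principle is that the topological type determines the connected component. Over a complex curve this is classical. Over a complex projective surface it is a theorem of Gieseker and Li \cite{GL} and O'Grady \cite{OG}: once the polarization, rank and determinant are fixed, the moduli space of semistable sheaves is irreducible for large $c_2$.

For bundles that are real in the sense of Atiyah \cite{At}, the prediction has been confirmed over curves. Vector bundles were treated by Biswas, Huisman and Hurtubise \cite{BHH} and by Schaffhauser \cite{Sc}, and principal bundles by Biswas, Garc\'{\i}a-Prada and Hurtubise \cite{BGH}. Schaffhauser and Scognamiglio \cite{SS} recently counted the real components for vector bundles of any rank and degree. In higher dimension, real stable bundles correspond to invariant Hermitian--Einstein connections \cite{Wa}, \cite{BGH2}, and Fu \cite{Fu} has proved maximality for fine moduli spaces on the plane. We know of no earlier study of the real analogue of the theorem of Gieseker--Li and O'Grady. We will see that it is false.

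We first fix some notation. A real variety is a complex projective variety with an antiholomorphic involution $\sigma$. A real bundle is a holomorphic bundle with an antilinear, antiholomorphic involution lifting $\sigma$. Its \emph{topological type} is its isomorphism class as a topological bundle with involution. For a real surface $S$ with a real polarization $H$, let $\cM_S(r,k)$ be the projective moduli space of Gieseker semistable sheaves of rank $r$, trivial determinant and $c_2=k$.

Fix $r\geq 2$ and $h\geq 1$. Let $X$ be the double of a compact bordered Riemann surface of genus $h$ with $r$ boundary circles $\gamma_i$, $i\in\Z/r\Z$. It is a real curve of genus $g=2h+r-1$, and the complement of $X(\R)=\bigsqcup\gamma_i$ has two halves $X^\pm$. For $0<q<1$, let $T=T_q=\C^*/q^\Z$, with real structure $z\mapsto\overline z$ and origin $o=-q^{1/2}$. Choose $x_0\in X(\R)$, and set
$$
S_q\,=\,T_q\times X\, ,\qquad H\,=\,rg\,[T\times\{x_0\}]+[\{o\}\times X]\, .
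$$

\begin{theorem}\label{thm1}
There are constants $c>0$ and $k_0$, depending only on $X$, with the following property. Let $k\geq k_0$ be divisible by $4$. For all sufficiently small $q$, the variety $\cM_{S_q}(r,k)$ is irreducible of dimension $2rk$, while its real locus has at least
$$c\,k^{2h(r-1)}$$
connected components which consist entirely of slope stable real vector bundles, all of the same topological type. Each of them contains smooth points of the moduli space.
\end{theorem}

These components are compact families of real instantons of large charge which never bubble. Like the components found by Hitchin \cite{Hi} in character varieties, they arise from positivity and are not detected by topology. The theorem of Gieseker--Li and O'Grady holds over every algebraically closed field of characteristic zero. In contrast:

\begin{corollary}\label{cor}
Over the field of real Puiseux series, there is a single polarized smooth projective surface $S$ such that the real locus of $\cM_S(r,k)$ has at least $c\,k^{2h(r-1)}$ semi-algebraic components for every $k\geq k_0$ divisible by $4$.
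\end{corollary}

In Theorem \ref{thm1} the bound on $q$ depends on $k$, and we do not know whether a fixed surface over $\R$ can carry such components for infinitely many $k$. For the open moduli space of bundles, connectedness does fail on a fixed surface.

\begin{theorem}\label{thm2}
Take $r=2$. For every $m$ there is a $q$ with the following property. For every sufficiently large $k$, there is a topological type with $c_2=k$ whose moduli space of slope stable real rank two bundles on $S_q$ with trivial determinant has at least $m$ connected components containing smooth points.
\end{theorem}

The types in question are those with maximal Euler number. The surfaces $S_q$ have Kodaira dimension one, and the picture is different when the canonical bundle is negative or trivial.

\begin{theorem}\label{thm3}
Let $(S,H)$ be a polarized smooth real surface with $K_S\cdot H<0$ or $K_S\simeq\cO_S$. Let $\cM$ be the moduli space of semistable sheaves of given positive rank and Chern classes. Assume that they are all stable, and that there is a universal sheaf defined over $\R$. Then two points of $\cM(\R)$ lie in the same component if and only if the two sheaves have the same class in $KR(S)$.
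\end{theorem}

We construct the bundles from spectral curves. The curves are modelled on the simple Harnack curves of Mikhalkin \cite{Mi}. The idea of placing one point of the spectral divisor on each oval comes from Kenyon and Okounkov \cite{KO} and from the spectral theory of periodic operators. Our task is to show that on a closed surface such data form an open and closed set of stable bundles, and that they carry unbounded discrete invariants. Theorem \ref{thm3} is a mod $2$ version of the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}, Beauville \cite{Be} and Markman \cite{Ma}.

\section{Topological classification of real bundles}\label{se-top}

For a real bundle $E$, write $E_\R$ for the bundle of fixed vectors over the real locus.

\begin{lemma}\label{types}
Let $E,E'$ be real bundles of rank $r$ on a smooth real surface $S$, with trivialized real determinants and the same $c_2$. If $E_\R\simeq E'_\R$ as oriented bundles, then $E$ and $E'$ have the same topological type.
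\end{lemma}

\begin{proof}
The obstructions to extending the isomorphism equivariantly from $S(\R)$ to $S$ lie in $H^j(S/\sigma,S(\R);\pi_{j-1}({\rm SU}(r)))$. These groups vanish for $j\leq 3$. Conjugation acts trivially on $\pi_3({\rm SU}(r))$ and $\sigma$ preserves the orientation, so the group for $j=4$ is $\Z$ and injects into $H^4(S,\Z)$. There the obstruction is $\pm(c_2(E)-c_2(E'))$.
\end{proof}

The curve $T$ has two real circles $T_\pm$, the images of the positive and negative half-lines. Thus $S_q(\R)$ consists of the $2r$ tori $T_\pm\times\gamma_i$. For $r\geq 3$ an oriented bundle on a torus is determined by $w_2$, so there are at most $2^{2r}$ topological types for each $c_2$. For $r=2$ the type is determined by $c_2$ and four Euler numbers.

We will pass between moduli spaces and families as follows. The stable locus of a moduli space of pure sheaves is the base of a principal ${\rm PGL}$-bundle defined over $\R$, whose total space carries a flat family \cite[Chapter 4]{HL}. The real type of the fiber of a principal bundle is locally constant over the real locus \cite[Section 3]{BGH}. Hence the stable real points represented by real sheaves form an open and closed subset of all stable real points. Near such a point, the representatives can be taken to be continuously varying real members of a flat family.

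\section{Harnack spectral curves}

From now until Section \ref{se-neg} we write $S=S_q$, and $\pi:S\to X$ is the projection. The integer $k$ is positive, and is divisible by $4$ until Section \ref{se-max}. We always take $q$ so small that
\begin{equation}\label{nomap}
\text{there is no holomorphic map $X\longrightarrow T$ of degree $k/2$.}
\end{equation}
This is possible. Such a map pulls $d\log|z|/\log q$ back to a nonzero harmonic form with integral periods and squared $L^2$ norm $\pi k/|\log q|$, and the forms with integral periods make up a lattice.

\subsection{Zeros of theta functions}

Put $\delta=q^{1/2r}$, and let $P\simeq\mathbb{P}^{r-1}$ be the linear system $|r\cdot o|$ on $T$. Its members are the zero divisors of the nonzero functions
\begin{equation}\label{theta}
\theta(z)\,=\,\sum_{n\in\Z}\delta^{n^2}s_nz^n\, ,\qquad s_{n+r}\,=\,s_n\, ,
\end{equation}
which satisfy $\theta(qz)=q^{-r/2}z^{-r}\theta(z)$. List the zeros of $\theta$ in $\C^*$, with multiplicity, as $(z_n)_{n\in\Z}$ with $|z_n|\leq|z_{n+1}|$. We number them so that $\theta$ has winding number $n$ along $|z|=R$ whenever $|z_{n-1}|<R<|z_n|$. Each $|z_n|$ is then a positive continuous function on $P$, and $|z_{n+r}|=|z_n|/q$. Set
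$$\rho_i\,=\,\log|z_i/z_{i-1}|\,\geq\,0\, ,\qquad i\in\Z/r\Z\, .$$

On the open set where $\rho_i>0$, the unordered tuple $\{z_i,\ldots,z_{i+r-1}\}$ is separated from the other zeros, so it depends holomorphically on the point of $P$. Taking maxima over this tuple, we have
$$
\rho_i\,=\,-\log q-\log\max|z_n|-\log\max|z_n^{-1}|\, .
$$
The logarithm of the spectral radius is plurisubharmonic. Therefore $\rho_i$ is plurisuperharmonic wherever it is positive.

\subsection{Harnack maps}

Let $f:X\to P$ be a real holomorphic map of degree $k$. It defines a curve $A_f\subset S$, finite of degree $r$ over $X$, in the numerical class $r[\{o\}\times X]+k[T\times\{x_0\}]$. We regard the $z_n$ and $\rho_i$ as functions on $X$. Suppose that
\begin{equation}\label{H}
\rho_i\,>\,0\quad\text{on } X\setminus\gamma_i\, ,\quad\text{for every } i\, .
\end{equation}
Then $\rho_{i\pm1}>0$ on a collar of $\gamma_i$, so $z_{i-1}+z_i$ and $z_{i-1}z_i$ are holomorphic there, and real on $\gamma_i$. If the product is positive on $\gamma_i$, we can define on the collar
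$$
w_i\,=\,\frac{z_{i-1}+z_i}{\sqrt{z_{i-1}z_i}}\, .
$$
This function is real on $\gamma_i$, and $\rho_i=0$ exactly where $w_i\in[-2,2]$.

\begin{definition}
The map $f$ is \emph{Harnack} if \eqref{H} holds and, for each $i$, the product $z_{i-1}z_i$ is positive on $\gamma_i$ and $w_i$ vanishes at exactly $k$ points of $\gamma_i$.
\end{definition}

For a Harnack map, each $z_n$ is a nowhere vanishing holomorphic function on $X^+$. We write $[\varphi]\in H^1(X^+,\Z)$ for the class given by the winding numbers of such a function $\varphi$. Our invariant will be
$$
\omega(f)\,=\,([z_0],\ldots,[z_{r-1}])\,\in\,H^1(X^+,\Z)^r\, .
$$
It is locally constant on the space of Harnack maps.

\begin{lemma}\label{basic}
Let $f$ be Harnack.
\begin{enumerate}
\item The zeros of $w_i$ are simple.
\item The function $z_i/z_{i-1}$ has winding number $\pm k$ along a loop in $X^+$ parallel to $\gamma_i$.
\item The curve $A_f$ is integral.
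\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{H} we have $w_i^{-1}[-2,2]\subset\gamma_i$. This is impossible near a multiple zero, which gives (1).

Off $\gamma_i$, write $w_i=\zeta(1+\zeta^{-2})$, where $\zeta^2=z_i/z_{i-1}$ and $|\zeta|>1$. Then $\zeta$ has the same winding numbers as $w_i$. The winding numbers of $w_i$ along the two boundary circles of a symmetric collar add up to $k$, and they are equal by symmetry. This gives (2).

Over each of $X^\pm$, the curve $A_f$ consists of $r$ distinct sheets $z_n$, $n\in\Z/r\Z$. In particular it is reduced. Near a zero of $w_i$, the pair $\{z_{i-1},z_i\}$ splits into two holomorphic branches. The logarithm of the modulus of their ratio is harmonic and vanishes exactly on $\gamma_i$, so it changes sign there. Crossing $\gamma_i$ at this point therefore exchanges the labels $i-1$ and $i$, and fixes the others. The monodromy group thus contains the product of any two of the transpositions $(i-1,i)$, and it is transitive if $r\geq3$. If $r=2$ and $A_f$ is reducible, then it is the union of the graphs of two opposite maps $X\to T$ of degree $k/2$, contrary to \eqref{nomap}.
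\end{proof}

\begin{proposition}\label{compact}
The space of Harnack maps of degree $k$ is compact for uniform convergence.
\end{proposition}

\begin{proof}
Let $f_j$ be Harnack maps. On $X\setminus\gamma_i$, the map $f_j$ is determined by the holomorphically varying tuple $\{z_i,\ldots,z_{i+r-1}\}$. Since $P$ is compact, these tuples lie in a compact annulus independent of $j$. Apply Montel's theorem to their elementary symmetric functions. As the sets $X\setminus\gamma_i$ cover $X$, a subsequence of the $f_j$ converges uniformly to a real holomorphic map $f$, which has degree $k$.

The function $\rho_i$ of $f$ is nonnegative and superharmonic on $X\setminus\gamma_i$, being a uniform limit of such functions. This set is connected because $r\geq2$. So $\rho_i$ is either positive or identically zero on it. In the second case the holomorphic functions $z_i/z_{i-1}$ of the $f_j$ would have modulus tending uniformly to $1$ on $X^+$. Their logarithmic derivatives would then tend to zero on compact sets, contradicting Lemma \ref{basic}(2). Hence $f$ satisfies \eqref{H}.

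Near $\gamma_i$, the functions $z_{i-1}z_i$ and $w_i$ of the $f_j$ now converge to those of $f$. The product remains positive on $\gamma_i$. By \eqref{H}, the zeros of the limiting $w_i$ are simple and lie on $\gamma_i$. By Hurwitz's theorem there are $k$ of them.
\end{proof}

\section{Stable real bundles}

\subsection{The spectral construction}

We recall the relative Fourier--Mukai transform \cite{Br}, \cite{FMW}, defined by the Poincar\'e bundle of $(T,o)$. It is an equivalence $N\mapsto\Phi(N)$ from coherent sheaves on $S$ which are finite and flat of degree $r$ over $X$, to rank $r$ bundles which are semistable of degree zero on every fiber of $\pi$. It is defined over $\R$, works in families, and commutes with base change and with tensoring by line bundles from $X$. For $E=\Phi(N)$:
\begin{itemize}
\item $E|_{\{y\}\times X}=\pi_*(N\otimes\cO_T(y-o))$;
\item the Fitting support $A$ of $N$ cuts $T\times\{x\}$ in the divisor $\sum y_j$, where the $\cO_T(y_j-o)$ are the Jordan--H\"older factors of $E|_{T\times\{x\}}$;
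\item if $\{y\}\times X\not\subset A$, then $R^1\pi_*(E\otimes\cO_T(o-y))$ is a torsion sheaf with divisor $A\cap(\{y\}\times X)$.
\end{itemize}
Consequently $\det E$ is trivial exactly when $\det\pi_*N$ is trivial and $A=A_f$ for a map $f:X\to P$. In that case $c_2(E)=-\chi(E)=\deg f$.

\subsection{Alternating sheaves}

Let $f$ be Harnack, and let $N$ be a real torsion-free sheaf of rank one on $A_f$. Over a collar of $\gamma_i$, the two zeros $z_{i-1},z_i$ form an open and closed part of $A_f$, which comes with a lift to $\C^*\times X$. Let $V_i$ be the corresponding rank two summand of $\pi_*N$. Let $Z_i$ be the real endomorphism of $V_i$ given by multiplication by $z$. Its eigenvalues are $z_{i-1}$ and $z_i$. Along $\gamma_i$, consider the quadratic form
$$
Q_i\,:\,(V_i)_\R\,\longrightarrow\,\textstyle\bigwedge^2(V_i)_\R\, ,\qquad Q_i(v)\,=\,v\wedge Z_iv\, .
$$
It is definite exactly where $Z_i$ has no real eigenvector, that is, where $|w_i|<2$.

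\begin{definition}
The sheaf $N$ is \emph{alternating} if, for every $i$, the form $Q_i$ has opposite signs at any two consecutive zeros of $w_i$. The signs are compared using an orientation of $(V_i)_\R$ along the arc between the two zeros.
\end{definition}

The condition is unchanged if $N$ is tensored by a real line bundle from $X$. By continuity, it is also unchanged if $N$ is tensored by $\cO_T(y-o)$ with $y\in T_-$.

\begin{lemma}\label{sections}
If an alternating sheaf $N$ has a nonzero real section, then $\chi(N)\geq r(1-g)$.
\end{lemma}

\begin{proof}
Since $A=A_f$ is integral, the section gives an injection $\cO_A\to N$ with cokernel of finite length. Let $v$ be the component of the section in $V_i$. It has isolated zeros. Choose, close to each zero of $w_i$, a point of $\gamma_i$ at which $v\neq0$. The signs of $v\wedge Z_iv$ at these $k$ points alternate, so $v\wedge Z_iv$ vanishes at $k$ or more points of $\gamma_i$.

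The image of $\pi_*\cO_A$ in a fiber of $V_i$ is spanned by $v$ and $Z_iv$. So the cokernel is nonzero over each of these points, and its length is at least $rk$. Finally, adjunction gives $\chi(\cO_A)=r(1-g)-rk$.
\end{proof}

\begin{proposition}\label{stable}
If $N$ is alternating and $\det\pi_*N$ is trivial, then $E=\Phi(N)$ is slope stable with respect to $H$. If moreover $A_f$ is smooth and $k>2g-2$, then $H^2(S,{\rm ad}\,E)=0$.
\end{proposition}

\begin{proof}
Note that $\chi(N)=r(1-g)$. We claim that for $y\in T_-$, every subsheaf of $E|_{\{y\}\times X}$ has slope at most $g$. Otherwise the first step of the Harder--Narasimhan filtration, which is real, has slope greater than $g$. By Riemann--Roch it has a nonzero real section vanishing at $x_0$. This is a section of the alternating sheaf $N\otimes\cO_T(y-o)\otimes\pi^*\cO_X(-x_0)$, whose Euler characteristic is $r(1-g)-r$. That contradicts Lemma \ref{sections}.

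Let $F\subset E$ be a subsheaf, not necessarily real, of rank strictly between $0$ and $r$. Its degree on the generic fiber of $\pi$ is at most zero. If it were zero, then over the field $\C(X)$ the sheaf $F$ would be the transform of a nonzero proper subsheaf of $N$. But over this field $N$ is a one-dimensional vector space over $\C(A_f)$. Hence the fiber degree is at most $-1$. Restricting also to $\{y\}\times X$ for a general $y\in T_-$, we find
$$\deg_HF\,\leq\,-rg+(r-1)g\,<\,0\, .$$

Now suppose that $A=A_f$ is smooth. As $K_S=\pi^*K_X$, we have
$${\rm Hom}(E,E\otimes K_S)\,=\,{\rm Hom}(N,N\otimes K_S)\,=\,H^0(A,K_S|_A)\, .$$
For $k>2g-2$ the divisor $A-K_S$ is ample, so this space equals $H^0(S,K_S)$ by Kodaira vanishing. Its trace-free part, which is dual to $H^2(S,{\rm ad}\,E)$, is therefore zero.
\end{proof}

\begin{lemma}\label{euler}
For $r=2$, the bundle $E_\R$ has Euler number $\pm k/2$ on each torus $T_\pm\times\gamma_i$.
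\end{lemma}

\begin{proof}
The line bundle $\cO_T(z-o)$ has constant multiplier $z/o$ on $\C^*$. So over the collar of $\gamma_i$, the bundle $E$ is the quotient of $\C^*\times V_i$ by $(y,v)\sim(qy,o^{-1}Z_iv)$. Here $V_i=\pi_*N$ has trivial determinant, and we may trivialize $(V_i)_\R$. Up to sign, the Euler number is then the degree of the loop $Z_i=(a_{jl})$ in ${\rm GL}^+(2,\R)$. This is the winding number of
$$(a_{11}+a_{22})+\sqrt{-1}\,(a_{21}-a_{12})\, .$$
The real part is a positive multiple of $w_i$, with $k$ simple zeros. The imaginary part is the trace of $Q_i$, which alternates in sign at these zeros. The winding number is therefore $\pm k/2$.
\end{proof}

\section{Real components in the complex moduli space}

Let $\cM=\cM_S(r,k)$. Let $\cH\subset\cM(\R)$ be the set of bundles $\Phi(N)$, where $N$ is an alternating sheaf on the curve of a Harnack map and $\det\pi_*N$ is trivial.

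\subsection{An open and closed set}

\begin{proposition}\label{clopen}
The set $\cH$ is compact, and it is open in $\cM(\R)$.
\end{proposition}

\begin{proof}
Consider a sequence $(f_j,N_j)$ of such data. By Proposition \ref{compact}, we may assume that $f_j$ tends to a Harnack map $f$. The $N_j$ are stable one-dimensional sheaves on $S$ with a fixed Hilbert polynomial. So a subsequence converges in the projective moduli space of semistable one-dimensional sheaves. The limit $N$ has the integral curve $A_f$ as Fitting support. Hence it is stable, and torsion-free of rank one on $A_f$.

By Section \ref{se-top}, $N$ is real and the convergence takes place in a flat real family. The pairs $(V_i,Z_i)$ therefore converge, and so do the zeros of $w_i$. The forms $Q_i$ are definite at the limiting zeros, so their signs still alternate. The bundle $\det\pi_*N$ is trivial, and compactness follows.

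For openness, take $\Phi(N)\in\cH$, with Harnack map $f$. Local freeness and semistability on all fibers are open conditions. A nearby point of $\cM(\R)$ is therefore $\Phi(N')$, with $N'$ a real sheaf near $N$, supported on $A_{f'}$ for a real map $f'$ near $f$. We mark with a prime the objects attached to it.

Fix a thin open collar $U$ of $\gamma_i$. We have $\rho_i'>0$ outside $U$, and $\rho'_{i\pm1}>0$ on $\overline U$. Thus $w_i'$, $V_i'$ and $Q_i'$ are defined, and are close to $w_i$, $V_i$ and $Q_i$. The function $w_i'$ avoids $[-2,2]$ on $\partial U$. By the argument principle it takes each value in $[-2,2]$ exactly $k$ times in $U$, counted with multiplicity. Its zeros are simple and lie on $\gamma_i$, and the signs of $Q_i'$ at these zeros alternate.

Between two consecutive zeros, there must then be a point at which $Q_i'$ is not definite. At that point $|w_i'|\geq2$. This gives $k$ points of $\gamma_i$ at which $w_i'$ is alternately $\geq2$ and $\leq-2$. Each value in $(-2,2)$ is thus taken at least $k$ times on $\gamma_i$, and hence nowhere else in $U$. Since $w_i'$ is an open map, the values $\pm2$ are also taken only on $\gamma_i$. So $\rho_i'>0$ off $\gamma_i$, the map $f'$ is Harnack, and $N'$ is alternating.
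\end{proof}

Thus $\cH$ is a union of connected components of $\cM(\R)$, and $\omega$ is constant on each. It remains to show that $\omega$ takes many values.

\subsection{Sections with real zeros}

Let $J^0$ be the identity component of ${\rm Pic}^0(X)(\R)$. It consists of the real line bundles of degree zero whose real part is orientable \cite{GH}. It is a torus $\R^g/\Pi$, where $\Pi$ is the lattice of periods of a basis of real holomorphic forms along $\sigma$-invariant homology classes.

\begin{lemma}\label{abel}
There is a $c_1>0$ such that, for every large even $\ell$, one can find at least $c_1\ell^{2h(r-1)}$ tuples $(t_0,\ldots,t_{r-1})$ of real sections of a real line bundle of degree $\ell$, with the following properties. The zeros of $t_i$ are simple and lie on $\gamma_i$, and different tuples give different collections of classes $([t_i/t_0])_i$.
\end{lemma}

\begin{proof}
Parametrize $\gamma_i$ periodically by $\R$. A point $u\in\R^\ell$ gives a divisor $D_i(u)$ on $\gamma_i$. Let $a_i(u)\in\R^g$ be the sum of the integrals of our basis of forms from $0$ to the $u_j$. No nonzero holomorphic form vanishes along $\gamma_i$. So there are $g$ small disjoint arcs on whose product the analogous map with $g$ points is a diffeomorphism onto an open set. Place $\lfloor\ell/g\rfloor$ coincident points in each arc, and keep the remaining points fixed. This shows that the image of $a_i$ contains a ball of radius $c_2\ell$, with $c_2>0$ independent of $\ell$. The map $a_i$ is a submersion at the points used, and a small perturbation in its fiber makes $D_i(u)$ reduced.

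Fix a reduced divisor $D_0$ of degree $\ell$ on $\gamma_0$. As $\ell$ is even, the class of $D_i(u)-D_0$ lies in $J^0$. It vanishes exactly when $a_i(u)$ belongs to a certain coset of $\Pi$. Choose a solution $u^0$ for which $a_i(u^0)$ is at bounded distance from the center of the ball.

Let $B\subset H_1(X^+,\Z)$ be a sublattice of rank $2h$ on which the intersection form is nondegenerate. For at least $c_3\ell^{2h}$ elements $\beta\in B$, there is a $u^\beta$ with $D_i(u^\beta)$ reduced such that $a_i(u^\beta)-a_i(u^0)$ is the period of $\beta+\sigma\beta$. Let $\eta$ be the chain in $\gamma_i$ joining $u^0$ to $u^\beta$, minus $\beta+\sigma\beta$. All holomorphic forms integrate to zero on $\eta$. By Abel's theorem, in the form given by its proof in \cite[\S20]{Fo}, the function with divisor $\partial\eta=D_i(u^\beta)-D_i(u^0)$ has winding number $\pm\,\alpha\cdot\eta$ along any loop $\alpha$ avoiding $\partial\eta$. For $\alpha$ in $X^+$ this equals $\mp\,\alpha\cdot\beta$, which determines $\beta$.

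Now choose $\beta$ independently for $i=1,\ldots,r-1$, and take real sections of $\cO_X(D_0)$ with the resulting divisors.
\end{proof}

Given such a tuple, let $k=2\ell$ and put
$$s_i\,=\,t_i^2-\varepsilon^2t_{i+1}^2\,=\,(t_i-\varepsilon t_{i+1})(t_i+\varepsilon t_{i+1})\, ,\qquad i\in\Z/r\Z\, .$$
For small $\varepsilon>0$ the following hold:
\begin{itemize}
\item $s_i$ has $k$ simple zeros, all on $\gamma_i$;
\item $s_{i-1}/s_{i+1}>0$ on $\gamma_i$;
\item $[s_i/s_0]=2[t_i/t_0]$.
\end{itemize}
Substituting these sections into \eqref{theta} defines a real map $f:X\to P$ of degree $k$.

\subsection{Existence for small $q$}

\begin{proposition}\label{exist}
For all sufficiently small $q$, the map $f$ is Harnack, the curve $A_f$ is smooth, and $[z_n]=[s_n/s_{n+1}]$. Moreover, $A_f$ carries an alternating line bundle $N$ with $\det\pi_*N$ trivial.
\end{proposition}

\begin{proof}
Put $z=\delta^{-2i}y$. Then $\theta(z)=\delta^{-i^2}y^iG_i(y)$, where
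$$
G_i(y)\,=\,\sum_{n}\delta^{n^2}s_{i+n}y^n\,=\,s_i+\delta(s_{i+1}y+s_{i-1}y^{-1})+O(\delta^4)
$$
uniformly for $y$ in compact subsets of $\C^*$. Fix a Hermitian metric on the line bundle. There is a constant $K$ such that, wherever $|s_i|\geq K\delta$, the function $G_i$ has no zero on $|y|=1$ and has winding number zero there. At such points $|z_{i-1}|<\delta^{-2i}<|z_i|$, so $\rho_i>0$.

The remaining points are within $O(\delta)$ of the $k$ zeros of $s_i$. Near such a zero $b$, use a real local coordinate $x=b+\delta\xi$, with $\xi$ in a large fixed disc. As $\delta\to0$,
$$
\delta^{-1}G_i\,\longrightarrow\,s_i'(b)\,\xi+s_{i+1}(b)\,y+s_{i-1}(b)\,y^{-1}\, .
$$
The limit has winding number $-1$ on small circles and $+1$ on large ones. Its two roots are therefore the limits of $\delta^{2i}z_{i-1}$ and $\delta^{2i}z_i$. Their product is $s_{i-1}(b)/s_{i+1}(b)>0$, and $w_i$ converges to a nonzero real multiple of $\xi$. For small $\delta$, the function $w_i$ is thus injective on the disc and commutes with conjugation. The preimage of $[-2,2]$ is then a real segment.

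So the zero set of $\rho_i$ consists of $k$ disjoint segments of $\gamma_i$, each containing one zero of $w_i$. The product $z_{i-1}z_i$ is real and nowhere zero on $\gamma_i$, hence positive throughout. Thus $f$ is Harnack. Two sheets of $A_f$ meet only where some $w_i$ equals $\pm2$. There $dw_i\neq0$, so $A_f$ is smooth. On compact subsets of $X^+$, comparing the terms $n$ and $n+1$ of \eqref{theta} gives $\delta^{2n+1}z_n\to-s_n/s_{n+1}$. This determines $[z_n]$.

On each of the $k$ arcs of $\gamma_i$ between the segments, $z_{i-1}$ and $z_i$ are real and distinct. Choose one point of the sheet $z_i$ above each arc, for every $i$. Let $D$ be the sum of these $rk$ real points, and let $N_0=\cO_{A_f}(D)$. Let $v$ be the component in $V_i$ of the canonical section. Then $v\wedge Z_iv$ vanishes only where $v$ fails to generate $V_i$ over $\C[Z_i]$, that is, below the chosen points. In a basis of eigenvectors it equals $(z_i-z_{i-1})v_1v_2$, so these zeros are simple. Hence $N_0$ is alternating.

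We have $\chi(N_0)=r(1-g)$, so $\pi_*N_0$ has degree zero. Its real part is orientable on $\gamma_i$, because $v\wedge Z_iv$ has an even number of simple zeros and the canonical section trivializes the other $r-2$ summands. Thus $\det\pi_*N_0$ lies in the divisible group $J^0$. Tensoring $N_0$ by an $r$-th root of its inverse gives $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $k$ large, and take $q$ so small that Proposition \ref{exist} applies to all of the finitely many tuples given by Lemma \ref{abel}. We obtain at least $c_1(k/2)^{2h(r-1)}$ points of $\cH$ with distinct values of $\omega$. By Proposition \ref{clopen} they lie in distinct components of $\cM(\R)$, and these components are contained in $\cH$. By Proposition \ref{stable} the components consist of slope stable bundles, and $\cM$ is smooth of dimension $2rk-(r^2-1)\chi(\cO_S)=2rk$ at the chosen points. By Lemmas \ref{types} and \ref{euler}, at most $2^{2r}$ topological types occur in $\cH$. So one type accounts for a fixed proportion of the components.

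The real curves $T_q$ are the curves $y^2=x(x-1)(x-t)$ with $0<t<1$, and $q\mapsto t$ is a homeomorphism of the interval. Consider the relative moduli space over the $t$-line. By \cite{GL}, \cite{OG}, its geometric generic fiber is irreducible for all large $k$. For each such $k$, the same holds for all but finitely many $t$, and so for all small $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $k$, the condition on $t$ that the real fiber of the relative moduli space have at least a given number of components is semi-algebraic. It is defined by the same formula over every real closed extension of $\R$ \cite[Chapters 5 and 9]{BCR}. By Theorem \ref{thm1} it holds on an interval adjacent to the endpoint corresponding to $q=0$. A value of $t$ infinitesimally close to this endpoint satisfies these conditions for all $k$ at once.
\end{proof}

\section{Bundles with maximal Euler number}\label{se-max}

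In this section $r=2$, and $k$ is any positive integer.

\subsection{A Milnor--Wood inequality}

Choose a real line bundle $\kappa$ on $X$ and a real isomorphism $\kappa^2\simeq K_X$. They exist because $K_X((2-2g)x_0)$ lies in $J^0$. Declaring squares to be positive orients $\gamma_0$ and $\gamma_1$.

Both relative orientations of the two circles occur. Indeed, consider the line bundle whose sections are the functions on $X\setminus\gamma_1$ that become holomorphic across $\gamma_1$ after a change of sign on one side. Its square is trivial, and the squares of its real vectors are positive over $\gamma_0$ and negative over $\gamma_1$. We may tensor $\kappa$ by it.

Let $E$ be a slope stable real bundle of rank two with trivialized determinant and $c_2=k$. Let $e_\pm$ be the Euler number of $E_\R$ on $T_\pm\times X(\R)$, oriented by $dz/z$ and $\kappa$. Put
$$y_0=-1\, ,\qquad y_1=o\, ,\qquad\lambda_j=\cO_T(o-y_j)\, .$$
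Both $\lambda_j$ have trivial square.

\begin{lemma}\label{MW}
One has $|e_+|+|e_-|\leq k$. If $|e_+|=k$, then for $j=0,1$ the sheaf $R^1\pi_*(E\otimes\lambda_j)$ is torsion and supported on $X(\R)$.
\end{lemma}

\begin{proof}
Let $W=E\otimes\lambda_j\otimes\pi^*\kappa$, so that $\bigwedge^2W\simeq K_S$. Serre duality gives a nondegenerate real quadratic form on $H^1(S,W)$. This space has dimension $k+2h^0(W)$, since $\chi(W)=-k$.

We use the following case of \cite[Theorem 1.1]{BW}. Let $V$ be a real rank two bundle on $S$ with a real isomorphism $\det V\otimes K_S\simeq L^2$, and with a real section whose zeros are transverse. Then the signature of $H^1(S,V^*\otimes L)$ is, up to sign, the signed count of the real zeros. Apply this to $V=W(nH)$ and $L=K_S(nH)$ for large $n$. The signature of $H^1(S,W)$ is then, up to sign, the Euler number of $E_\R$ for the orientation given by $(\lambda_j\otimes\pi^*\kappa)^2\simeq K_S$. The Weierstrass function with divisor $2y_0-2o$ has opposite signs on $T_+$ and $T_-$. So the signature is $\pm(e_+-e_-)$ for $j=0$ and $\pm(e_++e_-)$ for $j=1$.

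Suppose that $R=\pi_*W$ is nonzero. We claim that $\chi(R)<0$. Otherwise $R$ contains a semistable bundle $R'$ of slope at least $g-1$, which is the $H$-slope of $W$. The bundle $\pi^*R'$ is slope semistable, as one sees by restricting subsheaves to the two factors. Since $W$ is stable, the nonzero map $\pi^*R'\to W$ is surjective outside a finite set. On every fiber $W$ is then generically generated by sections and of degree zero, hence trivial. This would force $k=0$, and the claim follows.

In this case the Leray subspace $H^1(X,R)\subset H^1(S,W)$ is real and isotropic, of dimension $h^0(W)-\chi(R)>h^0(W)$. The signature is then less than $k$ in absolute value.

If $R=0$, then $R^1\pi_*W$ is torsion and $H^1(S,W)$ has dimension $k$. It is the direct sum of the stalks of $R^1\pi_*W$. This sum is orthogonal, since the summands consist of classes supported on disjoint fibers. A pair of conjugate non-real points contributes the real part of a complex quadratic form, which has signature zero.

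Thus $|e_+\pm e_-|\leq k$ in all cases, and equality forces $R^1\pi_*W$ to be torsion with real support. If $|e_+|=k$, then $e_-=0$ and equality holds for both signs.
\end{proof}

Suppose that $|e_+|=k$. The divisor of $R^1\pi_*(E\otimes\lambda_j)$ is cut out by the canonical section $\tau_j$ of $(\det R\pi_*(E\otimes\lambda_j))^{-1}$. These two line bundles are isomorphic, since they differ by restrictions of $\det E$ to curves $\{y\}\times X$. By Lemma \ref{MW}, the function $\tau_0/\tau_1$ has neither zeros nor poles on $X^+$. We set
$$\nu(E)\,=\,[\tau_0/\tau_1]\,\in\,H^1(X^+,\Z)\, .$$
The sections $\tau_j$ are defined in flat families of torsion-free sheaves with trivial determinant, and vary continuously. As the condition $|e_+|=k$ is topological, $\nu$ is constant on the component of $E$ in the moduli space of slope stable real bundles.

\subsection{Adding real instantons}

\begin{proof}[Proof of Theorem \ref{thm2}]
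Take a large $k_1$ divisible by $4$ and a small $q$, and consider the bundles with $c_2=k_1$ given by Proposition \ref{exist}. By Lemma \ref{euler}, we can find $m$ of them with the same four Euler numbers and with distinct classes $[s_0/s_1]$. Choose $\kappa$ so that the Euler numbers on $T_+\times\gamma_0$ and $T_+\times\gamma_1$ have the same sign. Then $|e_+|=k_1$.

For these bundles $\tau_j$ is proportional to $\theta(y_j)$. As $\delta\to0$ we have $\theta(y_0)\to s_0$ and $\delta\,\theta(y_1)\to-s_1$. Hence $\nu=[s_0/s_1]$ for small $q$, and the $m$ values of $\nu$ are distinct. We now fix $q$.

Let $E$ be one of these bundles, and let $k>k_1$. Choose $k-k_1$ distinct points $p$ of $T_+\times\gamma_0$, and a real quotient $E\to\C_p$ at each. The kernel $F$ of $E\to\bigoplus\C_p$ is slope stable, with $c_2(F)=k$. The sheaf of trace-free endomorphisms of $F$ has finite colength in ${\rm ad}\,E$, so its $H^2$ vanishes by Proposition \ref{stable}. It follows that $\cM_S(2,k)$ is smooth at $F$, and that its tangent space maps onto $H^0(\mathcal{E}xt^1(F,F))$.

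In real local coordinates $(a,b)$ centered at $p$, the sheaf $F\simeq I_p\oplus\cO$ is the cokernel of $(a,b,0):\cO\to\cO^3$. A real deformation replaces this map by $(u_1,u_2,u_3)$. Let $t_p$ be the value of $u_3$ at the common zero of $u_1$ and $u_2$. By the surjectivity above, the functions $t_p$ have independent differentials. So there are real deformations $E'$ of $F$, as small as we like, with all $t_p\neq0$ and of prescribed signs. They are locally free, slope stable and unobstructed.

The third basis vector of $\cO^3$ is a nowhere vanishing section of $E_\R$ near $p$. In $E'_\R$ it has a single transverse zero, at $u_1=u_2=0$. Its index changes sign with $t_p$, because the fiber is oriented by $v\wedge v'\mapsto\det(v,v',u)$. Each $p$ thus changes the Euler number on $T_+\times\gamma_0$ by $\pm1$, with the sign at our disposal. The other Euler numbers do not change. Choose the signs so that $|e_+(E')|=k$.

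Then $\nu(E')$ is defined. The divisors of $\tau_0$ and $\tau_1$ for $F$ both exceed those for $E$ by $\sum\pi(p)$, so $F$ and $E$ have the same ratio $\tau_0/\tau_1$. By continuity along a finite set of loops generating $H_1(X^+,\Z)$, we get $\nu(E')=\nu(E)$.

The $m$ bundles $E'$ have the same topological type by Lemma \ref{types}, and they lie in different components.
\end{proof}

\section{Surfaces with negative or trivial canonical bundle}\label{se-neg}

\begin{proof}[Proof of Theorem \ref{thm3}]
The class in $KR(S)$ is locally constant on $\cM(\R)$, which gives one direction.

Put $a=1$ if $K_S\cdot H<0$, and $a=2$ if $K_S$ is trivial. For $E,F\in\cM$, the groups ${\rm Hom}(E,F)$ and ${\rm Ext}^2(E,F)$ vanish unless $E\simeq F$, in which case their dimensions are $1$ and $a-1$. The space $\cM$ is smooth and projective of dimension $n=a-\chi(E,E)$, and $n$ is even if $a=2$ \cite[Sections 4.5 and 10.4]{HL}. If $n=0$ then $\chi(E,F)>0$, so $\cM$ has at most one point. We may therefore assume $n\geq a$.

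Let $B$ be a component of $\cM(\R)$, and let $E\in\cM(\R)$. Using the universal sheaf, represent the complexes $R{\rm Hom}(E,F)$, for $F\in B$, by a complex $C^0\to C^1\to C^2$ of real vector bundles on $B$. Let
$$\xi_E\,=\,C^1-C^0-C^2\,\in\,KO(B)\, .$$
By the index theorem for real families \cite{AS}, the class $\xi_E$ depends only on the class of $E$ in $KR(S)$. It is thus enough to prove that the Stiefel--Whitney number $w_n(\xi_E)[B]$ is nonzero exactly when $E\in B$.

If $E\notin B$, then $\xi_E$ is a vector bundle of rank $n-a$, and $w_n(\xi_E)=0$.

Suppose that $E\in B$. Near $E$, after removing an acyclic summand, the complex is $\R\to\R^n\to\R^{a-1}$. The derivative of the first map at $E$ is the Kodaira--Spencer isomorphism. For $a=2$, the derivative of the second is the nondegenerate Serre duality pairing.

Blow up $E$ in $B$. Let $D\simeq\R\mathbb{P}^{n-1}$ be the exceptional divisor, let $L$ be its line bundle, and let $\alpha=w_1(L)$. After division by the equation of $D$, the maps of the local model have constant rank. The middle cohomology therefore extends to a bundle $C$ of rank $n-a$ on the blow-up, and the pullback of $\xi_E$ is $C+a(L-1)$. This pullback is trivial on $D$, so $w(C)|_D=(1+\alpha)^{-a}$. Hence, modulo $2$,
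$$
w_n(\xi_E)[B]\,=\,\bigl(w_{n-a}(C)\,\alpha^{a-1}\bigr)[D]\,=\,\binom{n-1}{a-1}\,=\,1\, . \qedhere
$$
\end{proof}

\end{document}
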